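\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{\indent\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\indent\sc Lemma}
\newtheorem{proposition}[theorem]{\indent\sc Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{\indent\sc Remark}
\newtheorem{problem}[theorem]{\indent\sc Problem}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cX}{\mathcal X}
\newcommand{\cU}{\mathcal U}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cB}{\mathcal B}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\begin{document}

\title[Coupled Painlev\'e VI systems]{Coupled Painlev\'e VI systems of type $D_{2n+2}^{(1)}$\\ are determined by\\ one B\"acklund transformation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{34M55, 14E07, 14H70, 20F55}

\begin{abstract}
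We prove a converse of Sasano's symmetry theorem for the coupled Painlev\'e VI systems of type $D_{2n+2}^{(1)}$, in every dimension $2n$. Sasano's system is the only rational differential system that admits even one element of infinite order of his affine Weyl group. No Hamiltonian structure, holomorphy condition or prescribed degree is assumed. This follows from a growth law valid for all parameter values. The transform of a rational system by a group element $w$ has degree $\frac{4n+1}{2}k|w|^2+O(|w|+1)$, where $|w|$ is the length of the translation part of $w$, and the integer $k$ vanishes only for Sasano's system. The value $k=1$ occurs.
\end{abstract}

\maketitle

\section{Introduction}

Garnier obtained higher-order analogues of the Painlev\'e VI equation from monodromy preserving deformations. Noumi and Yamada \cite{NY} asked instead for differential systems with a prescribed affine Weyl group of B\"acklund transformations. Sasano found such systems for the type $D_6^{(1)}$ \cite{S1} and for the whole series $D_{2n+2}^{(1)}$ \cite{S2,SY}. Fuji and Suzuki \cite{FS} derived them from a Drinfeld--Sokolov hierarchy.

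Let $n\ge1$, and let $\alpha=(\alpha_0,\dots,\alpha_{2n+2})$ be complex parameters with $\delta(\alpha)=1$, where
\[
\delta(\alpha)=\alpha_0+\alpha_1+2(\alpha_2+\dots+\alpha_{2n})+\alpha_{2n+1}+\alpha_{2n+2}.
\]
Sasano's system $S_\alpha$ is
\begin{equation}\label{sys}
\frac{dq_j}{dt}=\frac{\partial H}{\partial p_j},\qquad \frac{dp_j}{dt}=-\frac{\partial H}{\partial q_j}\qquad(j=1,\dots,n),
\end{equation}
with the Hamiltonian given by
\begin{align*}
t(t-1)H={}&\sum_jH_j+\sum_{i<j}2(q_i-t)p_iq_j\{(q_j-1)p_j+\alpha_{2j}\},\\
H_j={}&q_j(q_j-1)(q_j-t)p_j^2+\alpha_{2j}(\alpha_{2j}+\kappa_{j1})q_j\\
&-\{(\kappa_{j0}-1)q_j(q_j-1)+\kappa_{j3}q_j(q_j-t)+\kappa_{j4}(q_j-1)(q_j-t)\}p_j.
\end{align*}
Here
\begin{align*}
\kappa_{j0}&=\alpha_0+\sum_{l=1}^{j-1}\alpha_{2l+1},&
\kappa_{j1}&=\alpha_1+\sum_{l=1}^{j-1}(2\alpha_{2l}+\alpha_{2l+1}),\\
\kappa_{j4}&=\alpha_{2n+2}+\sum_{l=j}^{n-1}\alpha_{2l+1},&
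\kappa_{j3}&=\alpha_{2n+1}+\sum_{l=j}^{n-1}(\alpha_{2l+1}+2\alpha_{2l+2}).
\end{align*}
The case $n=1$ is the Painlev\'e VI system, and the case $n=2$ is the system of \cite{S1}. In this paper we show that \eqref{sys} can be recovered from its symmetry alone, and we compute how fast the symmetry raises the degree of any other system.

Several tools are borrowed. The link between B\"acklund transformations and canonical coordinate systems is that of \cite{NTY,SY}. Quadratic degree growth was read off from the action on divisor classes in \cite{T,TT,CT}. The matrix that we use has the form of Sklyanin's open chain \cite{Sk}, and the permutations of its parameters are classical versions of those of Derkachov \cite{D}. For $n=1$, a symmetric difference Lax pair was given by Ormerod and Rains \cite{OR}. We also use formal WKB periods as in \cite{V}, and the idea of ruling out global functions by degenerating to an integrable system, which appears for Painlev\'e VI in \cite{A}.

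The results are stated in Section 2. Section 3 describes the action of the group on divisors, and Section 4 introduces the matrix. In Section 5 we identify the autonomous version with zero parameters with a family of Jacobians. In Section 6 we use this to exclude vector fields with poles of level zero. The theorems are proved in Section 7. The Appendix contains a factorization lemma.

\section{Motivation and main results}

The Dynkin diagram of type $D_{2n+2}^{(1)}$ has the edges $\{0,2\}$, $\{2n,2n+2\}$ and $\{i,i+1\}$ for $1\le i\le 2n$. We write $i\sim j$ for adjacent nodes. For $i\ne1$ define $f_i,g_i$ as follows.
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}\hline
$i$&$0$&$2j\ (1\le j\le n)$&$2j+1\ (1\le j<n)$&$2n+1$&$2n+2$\\ \hline
$f_i$&$q_1-t$&$p_j$&$q_j-q_{j+1}$&$q_n-1$&$q_n$\\ \hline
$g_i$&$p_1$&$-q_j$&$p_j$&$p_n$&$p_n$\\ \hline
\end{tabular}
\end{center}
We complete $(f_i,g_i)$ to a coordinate system by the \emph{spectators}. These are the $q_l,p_l$ whose index $l$ does not occur in $f_i$, together with $q_{j+1}$ and $p_j+p_{j+1}$ when $f_i=q_j-q_{j+1}$. The transformation $s_i$ is
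\[
g_i\mapsto g_i-\frac{\alpha_i}{f_i},\qquad \alpha_i\mapsto-\alpha_i,\qquad \alpha_j\mapsto\alpha_j+\alpha_i\quad(j\sim i).
\]
It fixes $t$, $f_i$, the spectators and the other parameters. The transformation $s_1$ acts on the parameters by the same rule and fixes $q,p,t$. We put $f_1=1$.

\begin{theorem}[Sasano \cite{S1,S2}; see also \cite{SY,FS}]\label{sasano}
The $s_i$ define an action of the affine Weyl group $W=W(D_{2n+2}^{(1)})$, and each $w\in W$ transforms $S_\alpha$ into $S_{w\alpha}$.
\end{theorem}

\begin{problem}\label{prob}
Which differential systems admit these transformations?
\end{problem}

Section 2 of \cite{S1} raises this question for polynomial Hamiltonians with $n=2$, and reports that a direct computation could not be carried through. The system is characterized there by another property: it is the only Hamiltonian system of degree five that stays polynomial in seven given coordinate systems. For $n=1$, a characterization by holomorphy without a degree bound is due to Shioda and Takano \cite{ST}. For a related four-dimensional system, \cite[Remark 7.3]{MS} again states uniqueness in degree five. We solve Problem \ref{prob} for all rational systems.

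Let $\mathbb K$ be the field of meromorphic functions of $t$ on some domain. A \emph{rational system} is a system
\[
\Sigma:\qquad \frac{dq_j}{dt}=\frac{R_j}{P},\qquad\frac{dp_j}{dt}=\frac{R_{n+j}}{P}\qquad(j=1,\dots,n),
\]
where $P,R_1,\dots,R_{2n}\in\mathbb K[q,p]$ have no common factor. Its degree $\deg\Sigma$ is the largest total degree of these polynomials in $q,p$. Once $\alpha$ is fixed, each $w\in W$ is a birational change of variables, and we write $w\Sigma$ for the transformed system.

Define linear functions $m=(m_1,\dots,m_{2n+2})$ of $\alpha$ by
\begin{equation}\label{m}
\alpha_i=m_i-m_{i+1}\quad(1\le i\le2n+1),\qquad\alpha_{2n+2}=m_{2n+1}+m_{2n+2}.
\end{equation}
Then $\alpha_0=\delta-m_1-m_2$, where $\delta=\delta(\alpha)$ is $W$-invariant. For $1\le i\le 2n+1$, $s_i$ exchanges $m_i$ and $m_{i+1}$. The transformation $s_{2n+2}$ exchanges $m_{2n+1}$ and $-m_{2n+2}$, and $s_0$ sends $(m_1,m_2)$ to $(\delta-m_2,\delta-m_1)$. Thus
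\[
w(m)=\bar wm+\delta\lambda_w,
\]
with a signed permutation $\bar w$ and a vector $\lambda_w\in\ZZ^{2n+2}$. Let $|w|$ be the Euclidean length of $\lambda_w$. It is unbounded on every infinite subset of $W$.

\begin{theorem}\label{growth}
Let $n\ge1$, let $\alpha$ be any parameter with $\delta(\alpha)=1$, and let $\Sigma$ be a rational system. There is an integer $k\ge0$ such that
\[
\deg(w\Sigma)=\frac{4n+1}{2}\,k\,|w|^2+O(|w|+1)\qquad(w\in W),
\]
with an implied constant independent of $w$. Moreover, $k=0$ if and only if $\Sigma=S_\alpha$. For every $n$ there is a pair $(\alpha,\Sigma)$ with $k=1$.
\end{theorem}

The answer to Problem \ref{prob} follows.

\begin{theorem}\label{sym}
Let $\Gamma$ be a subgroup of $W$.

\textup{(1)} Suppose that $\Gamma$ is infinite. Let $\Sigma_\alpha$ be rational systems of bounded degree, indexed by any $\Gamma$-stable subset of $\{\delta=1\}$, with $w\Sigma_\alpha=\Sigma_{w\alpha}$ for all $w\in\Gamma$. Then $\Sigma_\alpha=S_\alpha$.

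\textup{(2)} The system \eqref{sys} is the only $\Gamma$-invariant system with right-hand sides rational in $q,p,t,\alpha$ if and only if $\Gamma$ is infinite. In particular, one element of infinite order determines \eqref{sys}.
\end{theorem}

The proof also contains the characterization by holomorphy, with neither the degree assumption nor the Hamiltonian assumption. For $i\neq 1$ let $r_i$ be the coordinate system formed by the spectators and
\begin{equation}\label{chart}
x_i=-(f_ig_i-\alpha_i)g_i,\qquad y_i=1/g_i.
\end{equation}
We define $r_1$ by the same formula, with spectators $q_l,p_l$ $(l\ge2)$ and with $(f_1,g_1)$ replaced by
\[
\tilde f=1/q_1=-y_2,\qquad \tilde g=-q_1(q_1p_1+\alpha_2)=x_2.
\]
For $\alpha_1\ne0$ this adds the same divisor as the system $r_1$ of \cite{S1}. Unlike the latter, it does not collapse to $r_2$ when $\alpha_1=0$.

\begin{theorem}\label{hol}
For every $\alpha$ with $\delta(\alpha)=1$, the system $S_\alpha$ is the only system that is polynomial in $(q,p)$ and in each of $r_0,\dots,r_{2n+2}$.
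\end{theorem}

\begin{remark}
Theorem \ref{sym}(1) holds also for the systems of types $B_6^{(1)}$ and $D_7^{(2)}$ in \cite[Sections 3, 4]{S1}, with their affine Weyl groups. They are obtained there from \eqref{sys} by birational maps of bounded degree. Their groups lie in a finite extension of $W$ by diagram automorphisms, so an infinite subgroup meets $W$ in an infinite subgroup.
\end{remark}

\section{Canonical coordinate systems and divisors}

In Sections 3--6, $t$ is a fixed complex number different from $0$ and $1$. In this section and the next, $\delta(\alpha)$ is arbitrary.

Let $U_i\cong\CC^{2n}$ be the space with coordinates $r_i$. The inverse of \eqref{chart} is
\begin{equation}\label{inv}
f_i=y_i(\alpha_i-x_iy_i),\qquad g_i=1/y_i.
\end{equation}
It identifies $U_i\setminus\{y_i=0\}$ with an open subset of the $(q,p)$-space $\CC^{2n}$, or of $U_2$ if $i=1$. Gluing gives a smooth variety $\cX_\alpha$. It is separated, because the added hypersurfaces are told apart by the values of $q_j,p_j,\tilde g$ in $\mathbb P^1$.

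Let $E_i$ be the closure of $\{y_i=0\}$. Let $F_i$ be the closure of $\{f_i=0\}\subset\CC^{2n}$ for $i\ne1$, and put $F_1=E_2$. Put $\Lambda_i=E_i$ for $i\ne2$, and let $\Lambda_2$ be the polar divisor of $q_1$. By \eqref{inv},
\begin{equation}\label{L2}
\Lambda_2=E_2+E_1\quad(\alpha_1\ne0),\qquad\Lambda_2=E_2+2E_1\quad(\alpha_1=0).
\end{equation}
Every divisor on $\cX_\alpha$ can therefore be written as
\begin{equation}\label{div}
\Delta=\dv P+\sum_i\nu_i\Lambda_i,
\end{equation}
where $\nu\in\ZZ^{2n+3}$ is unique and the rational function $P$ is unique up to a constant factor. If $\Delta$ is effective, $P$ is a polynomial. We call $\delta(\nu)$ the \emph{level} of $\Delta$.

\begin{lemma}\label{pseudo}
If $\alpha_i\ne0$, then $s_i:\cX_\alpha\dashrightarrow\cX_{s_i\alpha}$ is an isomorphism in codimension one, and
\begin{equation}\label{action}
s_i^*\Lambda_j=\Lambda_j\quad(j\ne i),\qquad s_i^*\Lambda_i=\dv f_i-\Lambda_i+\sum_{j\sim i}\Lambda_j.
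\end{equation}
On the variety $\cX_0$, where all parameters vanish,
\begin{equation}\label{zero}
\dv f_i=F_i+2\Lambda_i-\sum_{j\sim i}\Lambda_j.
\end{equation}
\end{lemma}

\begin{proof}
Note that $s_1$ sends $(\tilde f,\tilde g)$ to $(\tilde f,\tilde g-\alpha_1/\tilde f)$, and $s_2$ sends it to $(\tilde f+\alpha_2/\tilde g,\tilde g)$. In the proof of the first assertion we read $(\tilde f,\tilde g)$ for $(f_1,g_1)$, and ``onto'' means dominantly.

The map $s_i$ sends a point of $U_i$ to the point with
\[
f_i=y_i(\alpha_i-x_iy_i),\qquad g_i=-x_i/(\alpha_i-x_iy_i).
\]
So it maps $E_i$ onto $F_i$. Being an involution, it maps $F_i$ onto $E_i$. It is also an automorphism of $\CC^{2n}\setminus F_i$. It remains to show that $E_j$ is mapped onto $E_j$ when $j\ne i$ and $(i,j)\ne(1,2)$.

If $i=1$, the coordinates $r_j$ do not change, so let $i\ne1$. Every edge of the diagram has exactly one end in $I=\{2,4,\dots,2n\}$. If $i\not\sim j$ and one of $i,j$ lies in $I$, then $s_i$ involves only the spectators of $r_j$. Three cases are left.

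(a) $j=2l\in I$ and $i\sim j$. Here $s_i$ adds $-\alpha_i/(q_l-z)$ to $p_l$, where $z$ is one of $t,0,1,q_{l\pm1}$. It fixes $y_j$, adds $\alpha_izq_l/(q_l-z)$ to $x_j$, and adds $\alpha_i/(q_l-z)$ to at most one spectator. These functions are regular at $q_l=\infty$.

(b) $i,j\notin I$. Here $s_i$ fixes $q$ and $\alpha_j$. It shifts $g_j$ and the spectator momenta by functions of $q$ that are regular at a general point of $E_j$; for $j=1$ this follows from (a). If $\phi$ is the shift of $g_j$, then
\[
y_j\mapsto y_j/(1+\phi y_j),\qquad x_j\mapsto x_j-\phi(2f_jg_j-\alpha_j+\phi f_j).
\]
On $E_j$ this is $x_j\mapsto x_j-\alpha_j\phi$.

(c) $i=2l\in I$ and $j\sim i$. If $j=2l-1\ge3$, first replace $g_j=p_{l-1}$ by $-p_l$ and the spectator $q_l$ by $q_{l-1}$. By the computation in (b), this does not change $E_j$. Now $s_i$ fixes $g_j$ and the spectators, adds $\alpha_i/g_j$ to $f_j$, and adds $\alpha_i$ to $\alpha_j$. Hence it fixes $x_j$ and $y_j$.

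This proves the first assertion. It also gives $s_i^*\Lambda_j=\Lambda_j$ for $j\ne i$, because $s_i$ fixes $q_1$ when $i\neq 2$.

For $i\ne1,2$, the polar divisor of $f_i$ is $\sum_{j\sim i}\Lambda_j$. By \eqref{inv}, its zero divisor is $F_i+E_i$ if $\alpha_i\ne0$, and $F_i+2E_i$ if $\alpha_i=0$. This gives the two remaining formulas. For $i=1$, where $f_1=1$, they restate \eqref{L2}. For $i=2$ the same argument applies away from $E_1\cup E_2$. At general points of $E_1$ and $E_2$, the divisors $\Lambda_1,\Lambda_2$ have the equations $1/\tilde g,\tilde f$. There the formulas follow from $s_2^*\tilde f=-p_1/(\tilde f\tilde g)$ and, for $\alpha=0$, from $p_1=-\tilde f^2\tilde g$.
\end{proof}

\section{A matrix with affine Weyl group symmetry}

For a $2\times2$ matrix $A$ we write $\bar A=\tr A-A$ for its adjugate, so that $\overline{AB}=\bar B\bar A$. Put
\begin{gather*}
e(q)=\binom{q-t}{1},\qquad e^*(q)=(1,\ t-q),\\
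\sigma_+=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
\sigma_-=\begin{pmatrix}2t-1&2t(t-1)\\-2&1-2t\end{pmatrix}.
\end{gather*}
Then $e^*(q)e(q')=q'-q$, $\sigma_\pm^2=1$, $e^*(1)\sigma_-=e^*(1)$ and $e^*(0)\sigma_-=-e^*(0)$. Define
\begin{equation}\label{A}
\begin{aligned}
A_j&=m_{2j+1}+\Bigl(p_je(q_j)+\alpha_{2j}\tbinom10\Bigr)e^*(q_j)\\
&=m_{2j}+e(q_j)\bigl(p_je^*(q_j)-\alpha_{2j}(0,1)\bigr).
\end{aligned}
\end{equation}
Thus $A_je(q_j)=m_{2j+1}e(q_j)$ and $e^*(q_j)A_j=m_{2j}e^*(q_j)$. With a new variable $u$, put
\begin{gather*}
L_j=u+A_j,\qquad L_j^\vee=u-\bar A_j,\\
K_+=m_1-\tfrac\delta2+(u+\tfrac\delta2)\sigma_+,\qquad K_-=m_{2n+2}+u\sigma_-,\\
M(u)=K_+L_1\cdots L_nK_-L_n^\vee\cdots L_1^\vee,\qquad
M'(u)=L_1^\vee(u+\delta)M(u)L_1^\vee(u)^{-1}.
\end{gather*}

\begin{lemma}\label{lax}
The matrix $M$ is invariant under $s_2,\dots,s_{2n+2}$, and $M'$ is invariant under $s_0,s_1$. For $i\ge2$, $M$ is polynomial in $u$, $\alpha$ and the coordinates $r_i$. For $i=0,1$ the same holds for $M'$.
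\end{lemma}

\begin{proof}
For $1\le j\le n$, $s_{2j}$ exchanges the two expressions in \eqref{A}, so it fixes $A_j$. For $1\le j<n$, $s_{2j+1}$ sends $(A_j,A_{j+1})$ to $(A_j-Z,A_{j+1}+Z)$, where
\[
Z=\frac{\alpha_{2j+1}}{q_j-q_{j+1}}e(q_j)e^*(q_{j+1}).
\]
We have $A_jZ-ZA_{j+1}=\alpha_{2j+1}Z=Z^2$. Hence $L_jL_{j+1}$ is invariant. Taking adjugates and replacing $u$ by $-u$, we see that $L_{j+1}^\vee L_j^\vee$ is invariant too.

For the four end nodes we use the following identity. If $\tr\sigma=\det Z=0$, $AZ=bZ$, $Z\sigma=Z$ and $\tr Z=b-a$ for scalars $a,b$, then
\begin{equation}\label{refl}
(u+A-Z)(b+u\sigma)(u-\bar A+\bar Z)=(u+A)(a+u\sigma)(u-\bar A).
\end{equation}
Indeed, the product of the first two factors on the left is $(u+A)(a+u\sigma+\bar Z)$. The relations $\sigma\bar Z=-\bar Z$, $\bar Z\bar A=b\bar Z$ and $\bar Z^2=(b-a)\bar Z$ then give \eqref{refl}.

The transformations $s_{2n+1},s_{2n+2}$ subtract a matrix $Z$ from $A_n$, and $s_1,s_0$ subtract a matrix $Z$ from $A_1$. These matrices are listed below.
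\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|}\hline
&$Z$&$(a,\sigma)$\\ \hline
$s_{2n+1}$&$\alpha_{2n+1}e(q_n)e^*(1)/(q_n-1)$&$(m_{2n+2},\sigma_-)$\\ \hline
$s_{2n+2}$&$\alpha_{2n+2}e(q_n)e^*(0)/q_n$&$(-m_{2n+2},-\sigma_-)$\\ \hline
$s_1$&$-\alpha_1\binom10e^*(q_1)$&$(m_1-\delta/2,\sigma_+)$\\ \hline
$s_0$&$\alpha_0e(t)e^*(q_1)/(q_1-t)$&$(\delta/2-m_1,-\sigma_+)$\\ \hline
\end{tabular}
\end{center}
In the first two rows, \eqref{refl} with $A=A_n$ and $b=m_{2n+1}$ shows that $L_nK_-L_n^\vee$ is invariant. In the last two rows take $A=A_1-\delta/2$ and $b=m_2-\delta/2$, so that $ZA=bZ$ and $\sigma Z=Z$. The transpose of \eqref{refl}, with $u+\delta/2$ in place of $u$, shows that $L_1^\vee(u+\delta)K_+(u)L_1(u)$ is invariant. This proves the first assertion.

Both $M$ and $M'$ are polynomial in $u,\alpha,q,p$. Hence they are polynomial in $u$, $\alpha$, $r_i$ and $1/y_i$ for $i\ne1$. If $\alpha_i\ne0$, the one that is $s_i$-invariant has no pole along $E_i$, since it has none along $F_i$. So the negative powers of $y_i$ vanish identically in $\alpha$. The same argument shows that $A_1$, and hence $M'$, is polynomial in $r_2$. It then applies to $i=1$ as well.
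\end{proof}

\section{Autonomous version with zero parameters}

In this section $\alpha=0$, so that $\delta=0$. Then $A_j=p_jN(q_j)$, where $N(q)=e(q)e^*(q)$ is nilpotent. Also $L_j^\vee=L_j$, and
\[
M=u^2\sigma_+B,\qquad B=L_1\cdots L_n\sigma_-L_n\cdots L_1.
\]
The polynomial matrix $B$ satisfies
\begin{equation}\label{Bcond}
B=\sigma_-u^{2n}+(\text{lower terms}),\qquad\det B=-u^{4n},\qquad\overline{B(-u)}=-B(u).
\end{equation}
Put $X=u^2$. The last condition says that
\[
B=\begin{pmatrix}h+ua&b\\c&-h+ua\end{pmatrix},\qquad a,b,c,h\in\CC[X].
\]
Here $h=(2t-1)X^n+h_1X^{n-1}+\dots+h_n$, and the determinant condition reads
\begin{equation}\label{det}
X(h^2-X^{2n})=(Xa)^2-Xbc.
\end{equation}
Since $2Xh=\tr M=\tr M'$, the functions $h_j$ are regular on $\cX_0$ by Lemma \ref{lax}. From $e^*(q)\sigma_-e(q)=2q(q-1)$ we get
\begin{equation}\label{hn}
h_n=\pm2f_0(f_2\cdots f_{2n})^2f_{2n+1}f_{2n+2}.
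\end{equation}
So $h_n$ vanishes on every $F_i$. For $F_1=E_2$, this is because $h_n$ is $p_1^2$ times a cubic in $q_1$, and $p_1=-x_2/q_1^2$.

Let $\cH\subset\CC^n$ be the set of $h$ for which $X(h^2-X^{2n})$ has simple roots. It contains $(2t-1)X^n+1$. For $h\in\cH$ the curve
\[
C_h:\quad Y^2=X(h^2-X^{2n})
\]
has genus $n$ and one point $\infty$ at infinity. Put $O=(0,0)\in C_h$. Let $\cJ\to\cH$ be the family of the Jacobians $J_h$. Let $\Theta\subset\cJ$ be the prime divisor of classes $[D_0-(n-1)\infty]$ with $D_0$ effective, and let $\Theta'=\Theta+[O-\infty]$.

We use Mumford's description \cite[Chapter IIIa, \S\S1--2]{Mu}. Each point of $J_h\setminus\Theta$ equals $[D-n\infty]$ for a unique effective divisor $D$. These divisors correspond bijectively, through the equations $c(X)=0$ and $Y=v(X)$, to the pairs $(c,\ v\bmod c)$ in which $c$ has degree $n$, has a prescribed leading coefficient, and divides $X(h^2-X^{2n})-v^2$.

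By \eqref{det}, a matrix $B$ with $h\in\cH$ defines the divisor
\[
D=\{c=0,\ Y=Xa\}.
\]
Taking the class of $D-n\infty$ gives a rational map $\varphi:\cX_0\dashrightarrow\cJ$.

\begin{proposition}\label{jac}
There is a Zariski open set $\cU\subset\cX_0$ that $\varphi$ maps isomorphically onto the complement in $\cJ$ of a closed set of codimension at least two.
\end{proposition}

\begin{proof}
A birational map of smooth varieties is a local isomorphism at a general point of any divisor that it does not contract. So it is enough to show that $\varphi$ is birational and that each prime divisor of $\cJ$ is dominated by a prime divisor of $\cX_0$.

{\bf Step 1}: Let $\cB$ be the variety of all matrices satisfying \eqref{Bcond} with $h\in\cH$. We claim that $\cB\to\cJ\setminus(\Theta\cup\Theta')$ is bijective. A point outside $\Theta$ lies outside $\Theta'$ exactly when $c(0)\ne0$. This holds on $\cB$, because $b(0)c(0)=-h_n^2\ne0$. Conversely, if $c(0)\ne0$, the class $v\bmod c$ has exactly one representative $Xa$ with $\deg a<n$. Then \eqref{det} determines $b$, with the required leading coefficient.

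{\bf Step 2}: Let $B\in\cB$ and $z=1/u$. The matrix $G(z)=z^{2n}B\sigma_-$ lies in $SL_2(\CC[z])$, has degree $2n$, and satisfies
\[
G(0)=1,\qquad G(z)=\sigma_-G(-z)^{-1}\sigma_-.
\]
Its factorization in Lemma \ref{nagao} is unique, so it has the same symmetry. Thus
\[
z^{2n}B=G_1(z)\cdots G_l(z)\,G_*(z)\sigma_-\,G_l(-z)^{-1}\cdots G_1(-z)^{-1},
\]
where $G_*=1$, or $G_*=1+\phi N$ with $\phi(z)N=-\phi(-z)\sigma_-N\sigma_-$. In the second case the image of $N$ is an eigenline of $\sigma_-$. So we may take $N=N(0)$ or $N=N(1)$, and $\phi$ is even.

Put $\deg G_j=d_j$ and $\deg G_*=2d_*$, so that $\sum d_j+d_*=n$. The factor $G_j$ depends on $d_j+1$ parameters, and $G_*$ on $d_*$. The total is $n+l$. Outside a subset of $\cB$ of dimension at most $2n-2$, one of the following therefore holds.

(a) $l=n$, and at most one of the nilpotent matrices has image $\CC\binom10$. Such $B$ come from $\CC^{2n}$ or from a divisor $E_{2j}$, on which $A_j=\left(\begin{smallmatrix}0&x_{2j}\\0&0\end{smallmatrix}\right)$.

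(b) $l=n-1$, one $d_j$ equals $2$, and no image is $\CC\binom10$. Such $B$ come from $E_{2j+1}$, on which
\[
(1+zA_j)(1+zA_{j+1})=1+\{(p_j+p_{j+1})z-x_{2j+1}z^2\}N(q_{j+1}).
\]

(c) $l=n-1$, $d_*=1$, and no image is $\CC\binom10$. Such $B$ come from $E_{2n+1}$ or $E_{2n+2}$. On these divisors $(1+zA_n)\sigma_-(1+zA_n)$ equals $\sigma_--2x_{2n+1}z^2N(1)$ and $\sigma_-+2x_{2n+2}z^2N(0)$, respectively.

Uniqueness of the factorization also shows that $(q,p)\mapsto B$ is generically injective. By Step 1, $\varphi$ is birational, and every prime divisor of $\cJ$ other than $\Theta,\Theta'$ is dominated by a divisor of $\cX_0$.

{\bf Step 3}: Write $B=L_1B'L_1$, and denote the polynomials attached to $B'$ by $a',b',c',h'$. The divisor $D^*=\{b=0,\ Y=Xa\}$ satisfies
\begin{equation}\label{DD}
\dv(Y-Xa)=D+D^*+O-(2n+1)\infty.
\end{equation}
By Step 2 and \eqref{DD} for $n-1$, each of the pairs $(h',c')$ and $(h',b')$ is general, subject to its degrees and leading coefficients. For $n=1$ these pairs are constant. We have $2h=\tr(L_1\sigma_+L_1B')$ and
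\[
L_1\sigma_+L_1=u^2\sigma_++2uf_0p_1+2f_0p_1^2N(q_1).
\]

On $E_1$ the functions $p_1$ and $f_0p_1$ vanish, and $f_0^3p_1^2=-x_1$. So the first column of $L_1$ is $\binom u0$, its second row is $(0,u)$, and
\[
h=Xh'+x_1c',\qquad c=Xc'.
\]
Hence $(h,c)$ is general subject to $c(0)=0$. The image of $E_1$ thus has dimension $2n-1$. Since $O\in D$ there, it is dense in $\Theta'$.

On $E_0$ the functions $f_0$ and $f_0p_1$ vanish, and $f_0p_1^2=-x_0$. In the same way,
\[
h=Xh'-x_0b',\qquad b=Xb'.
\]
The image of $E_0$ has dimension $2n-1$, and $O\in D^*$ there. By \eqref{DD} this image is dense in $-\Theta=\Theta$.
\end{proof}

We identify $\cU$ with its image, and write $\cU_h\subset J_h$ for its fibres.

\begin{lemma}\label{vertical}
An effective divisor $\Delta_0$ of level zero on $\cX_0$ does not meet $\cU_h$ for general $h$.
\end{lemma}

\begin{proof}
Write $\Delta_0$ as in \eqref{div}. An integer vector $\nu$ with $\delta(\nu)=0$ is a rational combination of the rows of the Cartan matrix. The $F_i$ do not meet $\cU$, because $h_n\ne0$ on $\cH$. By \eqref{zero}, a positive multiple of $\Delta_0|_{\cU}$ is the divisor of a nonzero regular function on $\cU$. This function extends to $\cJ$, so it depends only on $h$.
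\end{proof}

\section{Vector fields with poles of level zero}

The \emph{polar divisor} of a rational vector field on $\cX_\alpha$ is its divisor of poles as a section of the tangent bundle.

\begin{proposition}\label{core}
Let $\delta(\alpha)=1$. A rational vector field on $\cX_\alpha$ whose polar divisor has level zero is identically zero.
\end{proposition}

The proof occupies this section. Suppose that $V\ne0$ has the polar divisor \eqref{div} with $\delta(\nu)=0$.

The varieties $\cX_{\hbar\alpha}$, $\hbar\in\CC$, form a smooth family, covered by $\CC^{2n}\times\CC$ and the $U_i\times\CC$. The local equations of the $\Lambda_i$ define divisors on the total space that restrict to the $\Lambda_i$ on every fibre. For $\hbar\ne0$, the map $(q,p)\mapsto(q,\hbar p)$ rescales each coordinate \eqref{chart}, so it is an isomorphism $\cX_\alpha\to\cX_{\hbar\alpha}$.

Transport $V$ and $P$ by this map. Multiply each by the power of $\hbar$ that leaves it with no zero or pole along $\hbar=0$, and call the results $\tilde V$ and $\tilde P$. The polar divisor of $\tilde V$ on the total space is $\dv\tilde P+\sum\nu_i\Lambda_i$. Its restriction $\Delta_0$ to $\cX_0$ is effective of level zero.

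By Section 5 there is a nonempty Zariski open set $\cH'\subset\cH$ with the following property. For $h\in\cH'$, the fibre $\cU_h$ meets $\CC^{2n}$, misses $\Delta_0$, and has a complement of codimension at least two in $J_h$. By Hartogs' theorem, holomorphic functions and $1$-forms on $\cU_h$ extend to $J_h$.

A \emph{formal function} on an analytic open subset of $\cX_0$ is given in each coordinate system by a series $\Phi=\Phi^0+\hbar\Phi^1+\cdots$ with holomorphic coefficients. The series in different coordinate systems must be related by the expansions in $\hbar$ of the transition maps. Formal $1$-forms and vector fields are defined in the same way, and $d$ is taken at fixed $\hbar$. Thus $\tilde V$ is a formal vector field on the part of $\cU$ over $\cH'$.

\begin{lemma}\label{first}
Let $\theta$ be a formal $1$-form on the part of $\cU$ over a neighbourhood of $h^0\in\cH'$. Suppose that $\theta^0=\sum_j\theta_j(h)dh_j$ with all $\theta_j(h^0)=0$. Then the restriction of $\theta^1$ to $\cU_{h^0}$ does not depend on the coordinate system, and extends to a holomorphic $1$-form on $J_{h^0}$.
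\end{lemma}

\begin{proof}
A change of coordinate system adds to $\theta^1$ the Lie derivative of $\theta^0$ along a vector field $\xi$. This derivative is $\sum_j\{\xi(\theta_j)dh_j+\theta_jd(\xi h_j)\}$, which restricts to zero on the fibre.
\end{proof}

We next construct formal $1$-forms from the matrix $M=M^0+\hbar M^1+\cdots$ with parameters $\hbar\alpha$. Note that now $\delta=\hbar$. Let
\[
\tilde C_h=\{(u,Y)\in\CC^2:\ (u^2,Y)\in C_h,\ Y\ne0\}.
\]
This is an unramified double cover of $C_h$ minus its branch points, and $u$ is a local coordinate on it. At a point of $\tilde C_h$, the matrix $M^0=X\sigma_+B$ has the distinct nonzero eigenvalues $Xh\pm uY$. We select $\mu^0=Xh+uY$.

Let $\gamma$ be a smooth loop in $\tilde C_h$. We continue it to nearby $h$ by keeping its projection to the $u$-plane fixed. Take a point of $\cU_h$ in $\CC^{2n}$ or in some $U_i$ with $i\ge2$. Along $\gamma$, the eigenline for $\mu^0$ describes a real curve in $\mathbb P^1$. So some constant row vector $\ell$ annihilates none of these lines. Near this point and near $\gamma$, the equations
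\begin{equation}\label{wkb}
M(u)\psi(u)=\mu(u)\psi(u+\hbar),\qquad\ell\psi(u)=1
\end{equation}
have a unique solution $\psi=\sum\hbar^r\psi^r$, $\mu=\sum\hbar^r\mu^r$ with the chosen $\mu^0$, and its coefficients are holomorphic. Indeed, at order $r\ge1$ the equations prescribe $(M^0-\mu^0)\psi^r-\mu^r\psi^0$ and require $\ell\psi^r=0$, and the eigenvalue $\mu^0$ is simple. On $U_0$ and $U_1$ we use $M'$ in place of $M$, as Lemma \ref{lax} allows. Put
\[
\eta_\gamma=\oint_\gamma(d\log\mu)\,du,
\]
where $d$ is taken at fixed $u$.

If $\psi$ solves the first equation of \eqref{wkb} for $M$, then $L_1^\vee\psi$ solves it for $M'$ with the same $\mu$. So two choices differ only by a normalization of $\psi$, which multiplies $\mu$ by $\rho(u)/\rho(u+\hbar)$ for an invertible series $\rho$. The integrand then changes by $\phi(u)-\phi(u+\hbar)$, where $\phi=d\log\rho$ is single-valued along $\gamma$. By Taylor's formula this difference is a $u$-derivative, and its integral is zero.

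Hence $\eta_\gamma$ is a formal $1$-form on the whole part of $\cU$ over a neighbourhood of $h$. By Cauchy's theorem it does not change when $\gamma$ is deformed. We extend the definition linearly to complex combinations $\gamma$ of loops. Let $[\gamma]\in H_1(C_h,\CC)$ be the image of $\gamma$; every class arises in this way. Let $\beta_\gamma$ be the restriction to $\cU_h\cap\CC^{2n}$ of $\eta_\gamma^1$, computed in the coordinates $(q,p)$.

A class $\gamma'\in H_1(C_h,\ZZ)=H_1(J_h,\ZZ)$ will be represented by a loop in $\cU_h\cap\CC^{2n}$ of the following kind: $n-1$ general points of $D$ stay fixed, and the last one runs through a general representative of $\gamma'$.

\begin{lemma}\label{period}
We have
\[
\eta_\gamma^0=\sum_{j=1}^n\Omega_j(\gamma)dh_j,\qquad\Omega_j(\gamma)=\int_{[\gamma]}\frac{X^{n-j}dX}{2Y}.
\]
Moreover $\int_{\gamma'}\beta_\gamma=2\pi\sqrt{-1}\,\langle[\gamma],\gamma'\rangle$, where $\langle\ ,\ \rangle$ is the intersection form of $C_h$ with a fixed choice of sign.
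\end{lemma}

\begin{proof}
From $Y\,dY=Xh\,dh$ we get $d\log\mu^0=u\,dh/Y$. This gives the first formula.

For the second, let $\gamma$ be a loop and take $\ell=(0,1)$. Then $\psi^0={}^t(-(Y+Xa)/(uc),\,1)$, whose poles on $\tilde C_h$ are the points above $D$. Let $\chi$ be the left eigenvector with $\chi\psi^0=1$. The terms of order one in \eqref{wkb} give
\[
\mu^1/\mu^0=\chi M^1\psi^0/\mu^0-\chi\,\partial_u\psi^0.
\]
The first term is holomorphic on $\tilde C_h$, because the spectral projector $\psi^0\chi$ is. The second has a simple pole of residue $1$ at each point above a simple point of $D$.

Where $D$ avoids the image of $\gamma$, the form $\beta_\gamma$ is the differential of the single-valued function $\oint_\gamma(\mu^1/\mu^0)du$. This function jumps by $\pm2\pi\sqrt{-1}$, according to the direction, when a point above $D$ crosses $\gamma$. Adding the jumps gives the second formula.
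\end{proof}

The forms $X^{n-j}dX/2Y$ are a basis of the holomorphic differentials of $C_h$. Recall that, for a symplectic basis of homology, a holomorphic differential is determined by its $a$-periods.

\begin{lemma}\label{const}
A formal function $\Phi$ on the part of $\cU$ over a ball in $\cH'$ belongs to $\CC[[\hbar]]$.
\end{lemma}

\begin{proof}
The function $\Phi^0$ depends only on $h$. Fix $h^0$ in the ball. Choose $\gamma$, with $[\gamma]$ in the span of the $a$-cycles, such that $\Omega_j(\gamma)=\partial\Phi^0/\partial h_j$ at $h^0$ for all $j$. By Lemma \ref{first} applied to $d\Phi-\eta_\gamma$, the form $d\Phi^1-\beta_\gamma$ is holomorphic on $J_{h^0}$. Its $a$-periods vanish by Lemma \ref{period}, so it is zero. Then all periods of $\beta_\gamma$ vanish. Hence $[\gamma]=0$, and $d\Phi^0=0$ at $h^0$.

Thus $\Phi^0$ is constant. Now repeat the argument with $(\Phi-\Phi^0)/\hbar$.
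\end{proof}

\begin{proof}[Proof of Proposition \ref{core}]
By Lemma \ref{const}, the pairing $\eta_\gamma(\tilde V)$ is a series with constant coefficients.

Choose a point of $\cU\cap\CC^{2n}$, over some $h^0\in\cH'$, at which $\tilde V^0\ne0$. Complete $h_1,\dots,h_n$ to local coordinates $(h,\zeta)$ of the $(q,p)$-space, independent of $\hbar$. At this point write
\[
\tilde V=\sum_j\Bigl(v_j\frac{\partial}{\partial h_j}+v_j'\frac{\partial}{\partial\zeta_j}\Bigr),\qquad v_j,v_j'\in\CC[[\hbar]].
\]
Let $\hbar^r(\xi,\xi')$ be the leading term of the nonzero vector $(v,\hbar v')$. We regard $\xi'$ as a tangent vector to the fibre. By Lemma \ref{period}, the coefficient of $\hbar^r$ in $\eta_\gamma(\tilde V)$ is
\[
\varepsilon(\gamma)=\sum_j\Omega_j(\gamma)\xi_j+\beta_\gamma(\xi').
\]

If all $\Omega_j(\gamma)$ vanish at $h^0$, then by Lemmas \ref{first} and \ref{period}, $\beta_\gamma$ is the holomorphic form on $J_{h^0}$ with periods $2\pi\sqrt{-1}\langle[\gamma],\cdot\rangle$. In particular $\varepsilon(\gamma)$ depends only on $[\gamma]$. The classes with $\Omega(\gamma)=0$ form a space of dimension $n$, so the corresponding $\beta_\gamma$ exhaust the holomorphic $1$-forms of $J_{h^0}$. Hence $\varepsilon\ne0$ if $\xi'\ne0$. If $\xi'=0$, then $\xi\ne0$, and again $\varepsilon\ne0$.

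Now consider the loop $h_j=e^{\sqrt{-1}j\tau}h_j^0$, $0\le\tau\le2\pi$, in $\cH$. The curves along it are identified by
\[
(X,Y)\mapsto\bigl(e^{\sqrt{-1}\tau}X,\ e^{\sqrt{-1}(n+1/2)\tau}Y\bigr).
\]
At $\tau=2\pi$ this is the hyperelliptic involution, so the monodromy on $H_1(C_{h^0},\CC)$ is $-1$. After a small deformation the loop lies in $\cH'$. Carrying $\gamma$ along it gives a cycle $\hat\gamma$ with $[\hat\gamma]=-[\gamma]$. The series $\eta_\gamma(\tilde V)$ stays constant on the way. So $\varepsilon(\gamma)=\varepsilon(\hat\gamma)=-\varepsilon(\gamma)$ for all $\gamma$, a contradiction.
\end{proof}

\section{Proof of Theorems \ref{growth}, \ref{sym} and \ref{hol}}

Let $V$ be the difference of the right-hand sides of $\Sigma$ and $S_\alpha$. It is a rational vector field in $(q,p)$. By Theorem \ref{sasano},
\begin{equation}\label{diff}
w\Sigma=S_{w\alpha}+w_*V,
\end{equation}
where $w_*$ is taken at fixed $t$. The field generated over $\mathbb Q$ by $t$, $\alpha$ and the coefficients of $V$ embeds in $\CC$. Such an embedding preserves degrees, the relation $\delta=1$ and the conditions $t\ne0,1$. We may therefore treat $t$ as a complex number.

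\begin{proof}[Proof of Theorem \ref{growth}]
If $V=0$, then $\deg(w\Sigma)=4$ for all $w$, and $k=0$. Let $V\ne0$, and write its polar divisor in the form \eqref{div}. The polynomial $P$ is the least common denominator of the components of $V$. By Proposition \ref{core}, the level $k=\delta(\nu)$ is a nonzero integer. Let $P_w$ be the corresponding polynomial for $w_*V$.

{\bf Step 1}: Extend the total degree to rational functions by $\deg(R/P)=\deg R-\deg P$. Each $s_i$ changes the variables only by terms of degree $-1$. So it preserves $\deg$, and so does $w$. If all components of $V$ have degree at most $d$, then $\deg V(\phi)\le\deg\phi+d-1$ for every rational function $\phi$. Hence all components of $w_*V$ have degree at most $d$. By \eqref{diff},
\[
\deg P_w\le\deg(w\Sigma)\le\deg P_w+\max(d,4).
\]

{\bf Step 2}: Suppose that $\alpha_i\ne0$. By Lemma \ref{pseudo}, $s_i$ carries the polar divisor of $V$ to that of $s_{i*}V$. By \eqref{action}, the pair $(P,\nu)$ is replaced by
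\[
(f_i^{\nu_i}\cdot P\circ s_i,\ s_i\nu),
\]
where $s_i$ acts on $\nu$ as it does on $\alpha$. So $\deg P$ increases by $\nu_i$ if $i\ne1$, and does not change if $i=1$.

Let $\xi=m(\nu)$ be defined by \eqref{m}, and put
\[
\rho(\xi)=2n\xi_1+\sum_{j=2}^{2n+1}(2n+2-j)\xi_j.
\]
The transformation $s_1$ fixes $\rho$, and $s_i$ lowers it by $\nu_i$ for $i\ge2$. All of these fix $|\xi|^2$. The transformation $s_0$ raises $\rho$ by $4n\nu_0$ and $|\xi|^2$ by $2k\nu_0$. Therefore the quantity
\begin{equation}\label{invariant}
2k\bigl(\deg P+\rho(\xi)\bigr)-(4n+1)|\xi|^2
\end{equation}
is preserved in every case.

{\bf Step 3}: Write $w$ as a word in the $s_i$ and apply the letters in turn. If the current value of $\alpha_i$ is zero, the letter $s_i$ changes neither the variables nor the parameters. Delete all such letters, and call the remaining product $w'$. Then $w'_*V=w_*V$ and $w'(m)=w(m)$. The second equality gives $|\lambda_{w'}-\lambda_w|\le2|m|$.

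Step 2 applies to each letter of $w'$. The final value of $\xi$ is $\bar w'\xi+k\lambda_{w'}=k\lambda_w+O(1)$. Since \eqref{invariant} is preserved and $k\ne0$,
\[
\deg P_w=\frac{4n+1}{2}\,k\,|w|^2+O(|w|+1).
\]
The left-hand side is nonnegative, so $k\ge1$. With Step 1 this proves the formula.

{\bf Step 4}: Take $\alpha=(1,0,\dots,0)$ and $V=\sum_jp_j\,\partial/\partial p_j$. For $i\ne0$ the coordinates $r_i$ are homogeneous in $p$, so $V$ is regular on $U_i$. On $U_0$ the only singular component is $V(x_0)=2x_0-1/y_0$. The polar divisor is $\Lambda_0$, and $k=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sym}]
(1) The degree of $w\Sigma_\alpha=\Sigma_{w\alpha}$ is bounded for $w\in\Gamma$, while $|w|$ is not. So $k=0$ in Theorem \ref{growth}.

(2) Let $\Gamma$ be infinite. The parameters whose whole $\Gamma$-orbit lies in the domain of definition of the given system form a dense set, and (1) applies to this set. Let $\Gamma$ be finite. The field of rational functions of $q,p,t,\alpha$ is then algebraic over its $\Gamma$-invariant subfield. So some invariant $\Phi$ depends on $(q,p)$. The $s_i$ are symplectic, and $H+\Phi$ defines a second invariant system.
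\end{proof}

\begin{proof}[Proof of Theorem \ref{hol}]
The system $S_\alpha$ is polynomial in each $r_i$. This follows from Theorem \ref{sasano} by the argument in the last paragraph of the proof of Lemma \ref{lax}. If $\Sigma$ has the same property, then $V$ is regular on $\cX_\alpha$. Its polar divisor is zero, so $V=0$ by Proposition \ref{core}.
\end{proof}

\begin{remark}
Uniqueness fails for the autonomous version of \cite[Section 5]{S1}, where $\delta=0$. In that case $M'$ is conjugate to $M$, so the coefficients of $\tr M$ are $W$-invariant polynomials by Lemma \ref{lax}. They are homogeneous in $(p,\alpha)$ and reduce at $\alpha=0$ to those of $2Xh$, so they are not all independent of $(q,p)$. Any polynomial in them can be added to the Hamiltonian.
\end{remark}

\section{Appendix}

The following lemma is a form of Nagao's theorem \cite{Na}.

\begin{lemma}\label{nagao}
Every $G\in SL_2(\CC[z])$ with $G(0)=1$ is a product $G_1\cdots G_r$ of matrices $G_j=1+\phi_jN_j$. Here $0\ne\phi_j\in z\CC[z]$, and the $N_j$ are nonzero constant nilpotent matrices, no two consecutive ones being proportional. The factors $G_j$ are unique, and $\deg G=\sum_j\deg\phi_j$.
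\end{lemma}

\begin{proof}
Let $\deg G=d\ge1$. The leading coefficient of $G$ has rank one. After a constant conjugation, the first row has degree $d$ and the second has degree $d'<d$. The leading coefficients of the two rows are proportional, because $\det G=1$. So left multiplication by $1+cz^{d-d'}\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$, for a suitable constant $c$, lowers the degree. Induction gives a factorization, in which we merge consecutive factors with proportional $N_j$.

For a product as in the statement, $N_1\cdots N_r\ne0$. This gives the formula for the degree. In particular a nonempty product of this kind is never $1$, which implies uniqueness.
\end{proof}

\end{document}
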